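\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\n{\mathbf{n}}
\newcommand\N{\mathbf{N}}
\newcommand\HH{\mathcal{H}}
\newcommand\Sing{\mathfrak{S}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A series of Erd\H{o}s and the primes at two heights]{The convergence of an alternating series of Erd\H{o}s, by comparing the primes at two heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N05, 40A05}

\begin{abstract}
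Tao proved that the series $\sum_{n=1}^\infty (-1)^n n/p_n$ of Erd\H{o}s converges if a quantitative form of the Hardy--Littlewood prime tuples conjecture holds. We give a short proof that uses no random model of the primes and no asymptotic formula for averages of the singular series. Under the conjecture, the parity bias of the number of primes in a short interval near $x^2$ is essentially the probability that an interval of the same length near $x$ contains no prime, and this probability is small by Chebyshev's inequality. The method also shows that Kuperberg's original, weaker form of the conjecture is enough.
\end{abstract}

\maketitle

\section{Introduction}

Write $p_1<p_2<\cdots$ for the primes, and $\pi(x)$ for the number of primes up to $x$. Erd\H{o}s asked the following (see \cite[E7]{guy}).

\begin{question}\label{q1}
Is $\sum_{n=1}^\infty \frac{(-1)^n n}{p_n}$ a convergent series?
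\end{question}

As Said\footnote{MathOverflow question 313999; we take the attribution from \cite{tao}.} noticed, this can be recast as a question about the parity of $\pi(n)$.

\begin{question}\label{q2}
Is $\sum_{n=2}^\infty \frac{(-1)^{\pi(n)}}{n\log n}$ a convergent series?
\end{question}

Tao \cite{tao} answered both questions under a uniform version of the prime tuples conjecture of Hardy and Littlewood \cite{hl}. For a set $\HH$ of $k$ integers, let $\nu_\HH(p)$ be the number of classes modulo the prime $p$ that meet $\HH$, and define the singular series
$$ \Sing(\HH) \coloneqq \prod_p \left(1-\frac{\nu_\HH(p)}{p}\right)\left(1-\frac1p\right)^{-k}. $$

\begin{conjecture}[Quantitative prime tuples conjecture]\label{conj}
For some constants $\eps, C>0$, the inequality
\begin{equation}\label{hl}
\left| \#\{ n\le x : n+a \text{ is prime for all } a\in\HH\} - \Sing(\HH)\int_2^x \frac{dt}{\log^k t} \right| \le Cx^{1-\eps}
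\end{equation}
holds whenever $x\ge 10$ and $\HH$ is a set of $k\le(\log\log x)^5$ integers in $[0,\log^2 x]$.
\end{conjecture}

This is the hypothesis of \cite{tao}. It was formulated by Kuperberg \cite[Conjecture 1.3]{kup} with the exponent $3$ in place of $5$. Our purpose is to give a simpler proof of Tao's theorem:

\begin{theorem}[Tao]\label{main}
If Conjecture \ref{conj} holds, then the series in Questions \ref{q1} and \ref{q2} both converge.
\end{theorem}

We start as Tao does. Van der Corput's inequality reduces matters to showing that the number of primes in a short interval is about as often even as odd. The binomial theorem and \eqref{hl} then turn this into an alternating sum of singular series, of the kind that arises from Gallagher's work \cite{gal}. Estimating that sum is the main part of \cite{tao}. There it is rewritten in terms of the random sieve of Banks, Ford and Tao \cite{bft}, and the parity of the sifted set is tracked through the sieve one prime at a time by a recursive inequality. Kuperberg's bound for large tuples and a second-order asymptotic for the singular series of pairs are used along the way. Related alternating sums have since been treated, again by sieving, by Jha \cite{jha}, who obtains Poisson statistics in growing intervals from a hypothesis on much larger tuples, and by Freiberg \cite{fre}, for intervals of length comparable to $\log x$.

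Instead of estimating the alternating sum directly, we use the conjecture a second time, at a different height. Let $\N_{x,h}$ count the primes in a random interval of length $h$ near $x$. By \eqref{hl}, the binomial moment $\E\binom{\N_{x,h}}{k}$ is close to $S_k(h)/\log^k x$, where $S_k(h)$ is a sum of singular series that does not involve $x$. Squaring $x$ thus divides this moment by $2^k$, and formally
\begin{equation}\label{idea}
\begin{split}
\E(-1)^{\N_{x^2,h}} &= \sum_k (-2)^k\, \E\binom{\N_{x^2,h}}{k} \\
&\approx \sum_k (-1)^k\, \E\binom{\N_{x,h}}{k} = \P(\N_{x,h}=0).
\end{split}
\end{equation}
In other words, the primes near $x^2$ look locally like the primes near $x$ after each has been kept or discarded on the toss of a fair coin, and the number kept has unbiased parity as soon as at least one coin is tossed. The right-hand side of \eqref{idea} is the probability of an event, so no cancellation remains to be found, and a second moment estimate finishes the proof.

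The effect of such ``thinning'' on binomial moments is standard in probability theory. Its use to compare the primes at two heights is, to our knowledge, new, and it is the one new idea here. The reductions in Section \ref{sec-equiv} and at the start of Section \ref{sec-proof}, and the truncation of the binomial expansion, follow \cite{tao}. They are proved in full below. Apart from Conjecture \ref{conj}, we assume only Mertens' bound $\prod_{p\le w}(1-1/p)^{-1}\ll\log 2w$ for $w \ge 1$ and the prime number theorem in the form $\pi(m)=m/\log m+O(m/\log^2 m)$. Section \ref{sec-gen}, which is not needed for Theorem \ref{main}, shows that the exponent $5$ can be lowered to any number greater than $2$.

The notations $X\ll Y$ and $X=O(Y)$ both mean that $|X|$ is at most a constant multiple of $Y$, and constants may depend on the $\eps$ and $C$ of Conjecture \ref{conj}. Random variables are printed in bold, and $0^0=1$.

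\section{Equivalence of the two questions}\label{sec-equiv}

We show unconditionally that, for some constant $C_1$ and all $M\ge2$,
\begin{equation}\label{equiv}
2\sum_{n\le M}\frac{(-1)^n n}{p_n} = \sum_{2\le m<p_M}\frac{(-1)^{\pi(m)}}{m\log m} + C_1 + O\left(\frac1{\log M}\right).
\end{equation}
The terms with $p_M\le m<p_{M+1}$ have total size $o(1)$, because $p_{M+1}\ll p_M$. So \eqref{equiv} implies that the two series converge or diverge together.

Put $a_n\coloneqq n/p_n\ll 1/\log 2n$. Summation by parts gives
\begin{equation}\label{parts}
2\sum_{n\le M}(-1)^n a_n = -a_1+(-1)^M a_M+\sum_{n<M}(-1)^n(a_n-a_{n+1}).
\end{equation}
Since $\pi(m)=n$ for $p_n\le m<p_{n+1}$, we have
$$ a_n-a_{n+1} = n\left(\frac1{p_n}-\frac1{p_{n+1}}\right)-\frac1{p_{n+1}} = \sum_{p_n\le m<p_{n+1}}\frac{\pi(m)}{m(m+1)}-\frac1{p_{n+1}}, $$
and the last sum in \eqref{parts} equals
$$ \sum_{2\le m<p_M}(-1)^{\pi(m)}\frac{\pi(m)}{m(m+1)}-\sum_{n<M}\frac{(-1)^n}{p_{n+1}}. $$
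The second sum is a constant plus $O(1/p_M)$ by the alternating series test. In the first, the prime number theorem gives $\frac{\pi(m)}{m(m+1)}=\frac1{m\log m}+O(\frac1{m\log^2 m})$, and the errors form an absolutely convergent series with tail $O(1/\log M)$. This proves \eqref{equiv}.

\section{Proof of the main theorem}\label{sec-proof}

Assume Conjecture \ref{conj}, with $\eps<1$ as we may, and write $f(n)\coloneqq(-1)^{\pi(n)}$. We will prove that for large $X$,
\begin{equation}\label{goal}
\sum_{n\le X}f(n)\ll\frac{X}{(\log\log X)^{1.4}}.
\end{equation}
By partial summation it follows that, for $Y>X$,
$$ \sum_{X<n\le Y}\frac{f(n)}{n\log n}\ll\frac1{\log X}+\int_X^\infty\frac{dt}{t\log t\,(\log\log t)^{1.4}}\ll\frac1{(\log\log X)^{0.4}}, $$
which together with \eqref{equiv} gives Theorem \ref{main}.

For large real $y$, let $\ell_y\coloneqq\lfloor y^{1-\eps/2}\rfloor$, and let $\n_y$ be chosen uniformly from the $\ell_y$ integers in $(y,y+\ell_y]$. Consecutive disjoint intervals of this form, starting at $y=\sqrt X$ and contained in $(\sqrt X,X]$, cover all but $O(X^{1-\eps/2})$ of the positive integers up to $X$. So \eqref{goal} follows once we know that for all large $y$,
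\begin{equation}\label{window}
\E f(\n_y)\ll(\log\log y)^{-1.4}.
\end{equation}

For a positive integer $h$, define
$$ \N_{y,h}\coloneqq\pi(\n_y+h)-\pi(\n_y). $$
To prove \eqref{window} at the height $x^2$, where $x$ is large, set
$$ L\coloneqq\log\log x,\qquad H\coloneqq\lfloor L^3\log x\rfloor,\qquad \n\coloneqq\n_{x^2}. $$
Shifting $\n$ by at most $H$ changes the expectation of a function bounded by $1$ by at most $2H/\ell_{x^2}\ll x^{-1/2}$. Using this twice, with the Cauchy--Schwarz inequality in between, we obtain van der Corput's inequality
\begin{equation}\label{vdc}
\begin{split}
|\E f(\n)|^2 &\le \E\left|\frac1H\sum_{a=1}^H f(\n+a)\right|^2+O(x^{-1/2})\\
&\le\frac2H\sum_{0\le h<H}|\E f(\n)f(\n+h)|+O(x^{-1/2}).
\end{split}
\end{equation}
Here $f(\n)f(\n+h)=(-1)^{\N_{x^2,h}}$ for $h\geq 1$. We claim that
\begin{equation}\label{key}
\E(-1)^{\N_{x^2,h}}\ll\frac{\log x}{h}\qquad(\log x\le h\le H).
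\end{equation}
Granting this, and bounding the terms with $h<\log x$ by $1$, we get
$$ |\E f(\n)|^2\ll\frac{\log x}{H}\Biggl(1+\sum_{\log x\le h<H}\frac1h\Biggr)+x^{-1/2}\ll\frac{\log L}{L^3}, $$
which implies \eqref{window} for $y=x^2$. It remains to prove \eqref{key}.

Let $S_k(h)$ be the sum of $\Sing(\HH)$ over the $k$-element subsets $\HH$ of $\{1,\dots,h\}$. Thus $S_0(h)=1$ and $S_1(h)=h$. Beyond this we need only two elementary upper bounds, both well known. (Much more precise results for fixed $k$ are in \cite{gal}, \cite{ms}.)

\begin{lemma}[Singular series]\label{sing}
There is an absolute constant $C_0$ such that, for all integers $h,k\ge1$,
$$ S_k(h)\le\frac{(C_0h\log 2h)^k}{k!}\qquad\text{and}\qquad S_2(h)\le\frac{h^2}{2}. $$
\end{lemma}

\begin{proof}
Let $\HH\subset\{1,\dots,h\}$ have $k$ elements. For $p>h$ we have $\nu_\HH(p)=k$, and $1-k/p\le(1-1/p)^k$. Hence $0\le\Sing(\HH)\le\prod_{p\le h}(1-1/p)^{-k}$, and the first bound follows from Mertens' bound and $\binom hk\le h^k/k!$.

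For the second, note that $\Sing(\{0,d\})$ is the limit as $w\to\infty$ of
$$ \prod_{p\le w}(\alpha_p+\beta_p1_{p\mid d}),\qquad\text{where}\quad\alpha_p\coloneqq\frac{1-2/p}{(1-1/p)^2},\quad\beta_p\coloneqq\frac{1/p}{(1-1/p)^2}. $$
When multiplied out, this product is a combination of indicators $1_{q\mid d}$ with nonnegative coefficients. Summing over $1\le d\le D$ replaces each $1_{q\mid d}$ by $\lfloor D/q\rfloor\le D/q$, so the total is at most $D\prod_{p\le w}(\alpha_p+\beta_p/p)=D$. Thus $\sum_{d=1}^D\Sing(\{0,d\})\le D$. Since $\Sing$ is translation invariant,
\[ S_2(h)=\sum_{b=1}^h\sum_{d=1}^{b-1}\Sing(\{0,d\})\le\sum_{b=1}^h(b-1)\le\frac{h^2}2. \qedhere \]
\end{proof}

The conjecture is used only through the next lemma.

\begin{lemma}[Binomial moments]\label{mom}
If $y$ is large, $1\le h\le\log^2y$ and $0\le k\le(\log\log y)^5$, then
$$ \E\binom{\N_{y,h}}{k}=\frac{S_k(h)}{\log^ky}+O(y^{-\eps/3}). $$
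\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Otherwise, $\binom{\N_{y,h}}{k}$ counts the $k$-element sets $\HH\subset\{1,\dots,h\}$ for which $\n_y+\HH$ consists of primes. Apply \eqref{hl} at $y+\ell_y$ and at $y$, subtract, and sum over these at most $h^k$ sets. This gives
$$ \E\binom{\N_{y,h}}{k}=\frac{S_k(h)}{\ell_y}\int_y^{y+\ell_y}\frac{dt}{\log^kt}+O(h^ky^{-\eps/2}). $$
By the mean value theorem, the integrand is $\log^{-k}y+O(ky^{-\eps/2})$. The total error is therefore $O((h^k+kS_k(h))y^{-\eps/2})$. By Lemma \ref{sing},
\[ h^k+kS_k(h)\le\exp\bigl(O((\log\log y)^6)\bigr)\ll y^{\eps/6}. \qedhere \]
\end{proof}

We can now make \eqref{idea} rigorous.

\begin{proposition}[Comparison of two heights]\label{two}
For $1\le h\le H$,
$$ \E(-1)^{\N_{x^2,h}}=\P(\N_{x,h}=0)+O\left(\frac1{\log x}\right). $$
\end{proposition}

\begin{proof}
Let $r\coloneqq\lfloor L^5\rfloor$ and $c\in\{1,2\}$. For any integer $N\ge0$, the $r$th derivative of $(1-t)^N$ is at most $r!\binom Nr$ in absolute value on $[0,2]$. So by Taylor's theorem,
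\begin{equation}\label{taylor}
\left|(1-c)^N-\sum_{k<r}(-c)^k\binom Nk\right|\le c^r\binom Nr.
\end{equation}
Since $\log(x^c)=c\log x$, Lemma \ref{mom} with $y=x^c$ gives
$$ c^k\,\E\binom{\N_{x^c,h}}{k}=\frac{S_k(h)}{\log^kx}+O(2^kx^{-\eps/3})\qquad(0\le k\le r). $$
Taking $N=\N_{x^c,h}$ in \eqref{taylor} and averaging, we find that
\begin{equation}\label{both}
\E(1-c)^{\N_{x^c,h}}=\sum_{k<r}(-1)^k\frac{S_k(h)}{\log^kx}+O\left(\frac{S_r(h)}{\log^rx}+2^rx^{-\eps/3}\right).
\end{equation}
By Lemma \ref{sing} and $r!\ge(r/e)^r$,
$$ \frac{S_r(h)}{\log^rx}\le\left(\frac{eC_0H\log2H}{r\log x}\right)^r=\left(\frac{O(L^4)}{r}\right)^r\le e^{-r}\le\frac1{\log x}, $$
and also $2^rx^{-\eps/3}\ll1/\log x$. The main term in \eqref{both} does not depend on $c$. The left-hand side is $\E(-1)^{\N_{x^2,h}}$ for $c=2$, and $\P(\N_{x,h}=0)$ for $c=1$.
\end{proof}

Finally, let $\log x\le h\le H$, and write $\N\coloneqq\N_{x,h}$ and $\mu\coloneqq h/\log x\ge1$. By Lemma \ref{mom} with $k=1,2$ and the bound $S_2(h)\le h^2/2$,
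\begin{equation}\label{var}
\begin{split}
\E(\N-\mu)^2&=2\,\E\binom{\N}{2}+(1-2\mu)\,\E\N+\mu^2\\
&\le\mu^2+(1-2\mu)\mu+\mu^2+O(\mu x^{-\eps/3})\le2\mu.
\end{split}
\end{equation}
Chebyshev's inequality gives $\P(\N=0)\le2/\mu$. As $1/\log x\le L^{-3}\le1/\mu$, Proposition \ref{two} now yields \eqref{key}. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The proof shows that the partial sums up to $X$ of both series are within $O((\log\log X)^{-0.4})$ of their limits. The rate obtained in \cite{tao} is $O((\log\log X)^{-0.1})$.
\end{remark}

\section{A generalization}\label{sec-gen}

In \cite[\S4]{tao} it is sketched, following conversations with Banks, how $-1$ can be replaced by any other point $z\ne1$ of the unit circle. Our argument gives this as well, and under a weaker hypothesis.

\begin{theorem}\label{gen}
Let $A>2$, and suppose that Conjecture \ref{conj} holds with $(\log\log x)^A$ in place of $(\log\log x)^5$. Let $|z|=1$, $z\ne1$, and $1<\theta<A/2$. Then for large $X$,
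\begin{equation}\label{genbound}
\sum_{n\le X}z^{\pi(n)}\ll\frac{X}{(\log\log X)^\theta},
\end{equation}
and the series $\sum_{n=2}^\infty\frac{z^{\pi(n)}}{n\log n}$ and $\sum_{n=1}^\infty\frac{z^nn}{p_n}$ converge.
\end{theorem}

In this section constants may also depend on $A$, $z$ and $\theta$. Taking $A=3$, we see that Kuperberg's conjecture in its original form\footnote{It is stated in \cite{kup} only for admissible $\HH$. If $\HH$ covers every class modulo some prime $p$, then $\Sing(\HH)=0$ and the count in \eqref{hl} is at most $k$, since one of the numbers $n+a$ must equal $p$. So this restriction makes no difference.} already answers Erd\H{o}s's question.

We need to sharpen the first bound in Lemma \ref{sing}. The following pointwise estimate is a simple variant of \cite[Theorem 1.2]{kup}, which would serve equally well.

\begin{lemma}\label{sharp}
If $\HH\subset\{1,\dots,h\}$ has $k\ge1$ elements and $w\coloneqq2+k\log h$, then $\Sing(\HH)\le(C_2\log w)^k$ for an absolute constant $C_2$.
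\end{lemma}

\begin{proof}
By Mertens' bound, the primes $p\le w$ contribute at most $(O(\log w))^k$. For $p>w$, put $\nu=\nu_\HH(p)$. As $1-\nu/p\le(1-1/p)^\nu$, the factor at $p$ is at most $(1-1/p)^{-(k-\nu)}\le e^{2(k-\nu)/w}$. Now $k-\nu$ is at most the number of pairs $a<b$ in $\HH$ with $p\mid b-a$, and each difference $b-a$ has at most $2\log h$ prime factors. Hence $\sum_p(k-\nu_\HH(p))\le k^2\log h\le kw$, and the primes $p>w$ contribute at most $e^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Fix $B$ with $2\theta<B<A$, and now take $H\coloneqq\lfloor L^B\log x\rfloor$ and $r\coloneqq\lfloor L^A\rfloor$. Lemma \ref{mom} holds with $A$ in place of $5$, by the same proof, and so \eqref{var} holds for $\log x\le h\le H$. For such $h$, Lemma \ref{sharp} gives
$$ \frac{S_r(h)}{\log^rx}\le\left(\frac{O(L^B\log L)}{r}\right)^r\le e^{-r}\le\frac1{\log x}. $$

For $c\in\{1,2\}$ let $u\coloneqq c(z-1)/2$. Then $|u|\le c$, and $|1+tu|\le1$ for $0\le t\le1$. Taylor's theorem with integral remainder gives
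$$ \left|(1+u)^N-\sum_{k<r}u^k\binom Nk\right|\le c^r\binom Nr $$
in place of \eqref{taylor}. Just as in \eqref{both}, we deduce that
$$ \E(1+u)^{\N_{x^c,h}}=\sum_{k<r}\left(\frac{z-1}2\right)^k\frac{S_k(h)}{\log^kx}+O\left(\frac1{\log x}\right). $$
Comparing the two values of $c$ gives
$$ \E z^{\N_{x^2,h}}=\E\left(\frac{1+z}2\right)^{\N_{x,h}}+O\left(\frac1{\log x}\right). $$
Let $\rho\coloneqq|1+z|/2<1$ and $\mu\coloneqq h/\log x$. By \eqref{var} and Chebyshev's inequality,
$$ \E\rho^{\N_{x,h}}\le\rho^{\mu/2}+\P(\N_{x,h}<\mu/2)\le\rho^{\mu/2}+\frac8\mu\ll\frac1\mu. $$
Thus \eqref{key} holds with $z$ in place of $-1$. Inequality \eqref{vdc}, applied to $f(n)=z^{\pi(n)}$ with $\overline{f(\n)}f(\n+h)$ as the correlation, then gives $|\E f(\n)|^2\ll L^{-B}\log L\ll L^{-2\theta}$. As before, this implies \eqref{genbound} and the convergence of the first series.

For the second series, replace \eqref{parts} by
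$$ (1-\bar z)\sum_{n\le M}z^na_n=-a_1+z^Ma_M+\sum_{n<M}z^n(a_n-a_{n+1}). $$
The rest of Section \ref{sec-equiv} applies unchanged, except that $\sum_nz^n/p_{n+1}$ now converges by Dirichlet's test.
\end{proof}

\section{Further questions}

The condition $A>2$ marks the limit of this method. With shifts of size up to $\lambda\log x$, the terms $h<\log x$ in \eqref{vdc} prevent a bound better than about $\lambda^{-1/2}$. Convergence needs a little more than $(\log\log x)^{-1}$, and the truncation needs tuples with more than $\lambda$ elements. It would be interesting to know whether Theorem \ref{gen} remains true for some $A\le2$.

Our argument does not address the series $\sum_{n=1}^\infty\frac{(-1)^n}{n(p_{n+1}-p_n)}$, whose convergence is left open in \cite[\S5]{tao} even under Conjecture \ref{conj}.

\end{document}
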